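# The Dasbach–Lin theorem from Whitney's subgraph expansion

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dasbach and Lin determined the span and the first and last three coefficients of every colored Jones polynomial of an alternating knot. We give a short proof of their full theorem. For colors $n\ge3$, the colored state sum agrees modulo $q^3$, term by term, with Whitney's expansion of the chromatic polynomial of the checkerboard graph. The same computation gives the correction for $n=2$ and the span.

## 1. The theorem and previous work

Let $J'_K(n)\in\mathbb Z[A^{\pm4}]$ be the colored Jones polynomial of a knot $K$, normalized to be $1$ on the unknot. Thus $J'_K(2)$ is the Jones polynomial.

Let $D$ be a reduced alternating diagram of $K$ with $c$ crossings. Its $A$-graph and $B$-graph are its two checkerboard graphs. Replace each class of parallel edges of the $A$-graph by a single edge. Let $v_A,e_A,\tau_A$ be the numbers of vertices, edges and triangles of the resulting simple graph. Let $\mu_A$ be the number of classes with at least two edges. Define $v_B,e_B,\tau_B,\mu_B$ likewise.

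**Theorem** (Dasbach–Lin [DL1]). *For every $n\ge2$ there are integers $h,l$ with $h-l=4\binom n2c$ such that*

$$
\begin{aligned}
J'_K(n)&=\pm\big(A^{h}-b\,A^{h-4}+c_nA^{h-8}\big)+\text{lower terms}\\
&=\pm\big(A^{l}-\beta\,A^{l+4}+\gamma_nA^{l+8}\big)+\text{higher terms}.
\end{aligned}
$$

*Here $b=e_A-v_A+1$, $\beta=e_B-v_B+1$, and*

$$
c_n=\binom b2-\tau_A,\qquad \gamma_n=\binom\beta2-\tau_B\qquad(n\ge3),
$$

$$
c_2=\binom{b+1}2+\mu_A-\tau_A,\qquad \gamma_2=\binom{\beta+1}2+\mu_B-\tau_B .
$$

**Previous proofs.** I know of two.

1. Dasbach and Lin first compute the third bracket coefficient of an arbitrary $A$-adequate diagram (see also Stoimenow [S]). This takes four cases. The hardest concerns interlaced ("mixed") multiple edges and has three subcases, whose computations are left to the reader. They then count five statistics of the state graph of a cable of $D$ and simplify. The formulas for $n=2$ go back to [DL2].

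2. Garoufalidis and Vuong [GV] derive the three stable coefficients from the Nahm sum formula and stability theorem of Garoufalidis and Lê [GL]. They classify the low-order states in eight cases, with subcases. This does not give $c_2$, $\gamma_2$ or the span.

Stability of all coefficients was proved in [A] and [GL], and the fourth stable coefficient was found in [GNV].

**What is new.** The contribution is the proof. It works on the checkerboard graph of $D$ itself and has two steps.

* A colored state of an alternating diagram is a stack of ordinary Kauffman states. This gives one formula for the leading term of every state (Lemma 2).
* Modulo $q^3$, that formula suffices except for sets of parallel edges. These are evaluated by one quadratic relation (Lemma 3), which also explains why $n=2$ is exceptional.

No mixed edges, statistics of cables or stability theorems occur. We assume only the textbook facts in Section 2, including the definition of $J'_K(n)$ by Jones–Wenzl idempotents. Two ingredients are borrowed, and both are reproved here: Yamada's expansion of a colored crossing [Y], which Hajij [H] applied to stability, and Armond's degree estimate for idempotents [A].

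## 2. Conventions

Put $m=n-1\ge1$ and $q=A^{-4}$. We write $O(q^j)$ for a rational function of $A$ of degree at most $-4j$, and $x\equiv y$ for $x-y=O(q^3)$. Set

$$
g_j=1+q+\dots+q^{j-1},\qquad \delta=-A^2(1+q),\qquad \Delta_m=(-A^2)^m g_{m+1},
$$

with $g_0=0$. Diagrams lie on the sphere and are evaluated by the Kauffman bracket, each circle counting $\delta$.

**Idempotents** (see [L, Chapter 13]). The Temperley–Lieb algebra $TL_m$ has cap–cup generators $U_i$, which satisfy $U_i^2=\delta U_i$ and $U_iU_{i\pm1}U_i=U_i$. The Jones–Wenzl idempotent $f_m\in TL_m$ is drawn as a box. It is invariant under reflections, its closure has value $\Delta_m$, and it kills turnbacks: $U_if_m=f_mU_i=0$. It is given by $f_1=1$ and Wenzl's recursion

$$
f_m=f_{m-1}\,(1+u_mU_{m-1})\,f_{m-1},\qquad u_m=A^{-2}g_{m-1}/g_m. \tag{1}
$$

Let $\langle D\rangle_m$ be the value of $m$ parallel copies of $D$ with a box inserted. Up to a framing factor $\pm A^j$,

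$$
J'_K(m+1)=\langle D\rangle_m/\Delta_m .
$$

Boxes slide through crossings and $f_m^2=f_m$, so we may put a box on each of the four sides of every crossing.

**The graph.** The case $c=0$ is trivial, so assume $c>0$. Since $D$ is alternating, it has a checkerboard shading in which the all-$A$ circles bound the shaded faces. The $A$-graph $G=(V,E)$ has these faces as vertices and the crossings as edges. It is a plane graph, and it has no loops because $D$ is reduced. We write $v,e,\tau,\mu$ for $v_A,e_A,\tau_A,\mu_A$.

The *rank* $r(S)$ of $S\subseteq E$ is $v$ minus the number of components of $(V,S)$. The Kauffman state with $B$-smoothings exactly at $S$ bounds a regular neighborhood of the plane graph $(V,S)$. By Euler's formula, its number of circles is

$$
v+|S|-2r(S). \tag{2}
$$

## 3. The colored state sum

Draw a colored crossing as $m$ horizontal strands over $m$ vertical strands, with boxes at N, E, S, W. An $A$-smoothing joins west to north and south to east. For $0\le k\le m$, let $T_k$ be the following crossingless diagram on the same four boxes. The labels count parallel strands.

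```
                 [N]
  (shaded)  m-k /   \ k
               /     \
            [W]       [E]
               \     /
              k \   / m-k  (shaded)
                 [S]
```

**Lemma 1** (Yamada). *The colored crossing equals $A^{m^2}\sum_{k=0}^m y_kT_k$, where*

$$
\sum_k y_kz^k=\prod_{i=1}^m\big(1+A^{-2}q^{i-1}z\big).
$$

*In particular $y_0=1$, $y_1=A^{-2}g_m$, and $y_k=A^{-2k}q^{\binom k2}(1+O(q))$.*

*Proof* (as in [H]). Resolve the north-west crossing of the $m\times m$ grid.

Its $B$-smoothing gives a W–S strand crossing the other $m-1$ strands of box W, and an N–E strand crossing the other $m-1$ strands of box N.

Its $A$-smoothing gives a W–N strand without crossings, and an S–E strand lying under the remaining horizontal strands and over the remaining vertical ones. Slide the S–E strand between them to the south-east corner. It now crosses the other $m-1$ strands of box S and of box E.

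In both cases, resolve these $2(m-1)$ crossings in order, starting at the boxes. Each must be smoothed like the first crossing, since the other smoothing creates a turnback. What remains is an $(m-1)\times(m-1)$ grid with two corner arcs. The arcs are of type $A$ with coefficient $A^{2m-1}$, or of type $B$ with coefficient $A^{1-2m}$.

Turnbacks on the sides of the smaller grid still vanish, so we can repeat. Choosing type $B$ exactly $k$ times produces $T_k$. Its total coefficient is therefore that of $z^k$ in $\prod_{i=1}^m(A^{2i-1}+A^{1-2i}z)$. ∎

A *colored state* is a function $s:E\to\{0,\dots,m\}$. Let $D_s$ be the value of the diagram obtained by replacing each crossing $x$ by $T_{s(x)}$. Define

$$
w(s)=\Delta_m^{-v}\,D_s\prod_{x\in E}y_{s(x)},\qquad Z=\sum_s w(s).
$$

Lemma 1 gives $\langle D\rangle_m=A^{m^2c}\Delta_m^vZ$, that is,

$$
\langle D\rangle_m/\Delta_m=\pm A^{m^2c+2m(v-1)}\;g_{m+1}^{\,v-1}\,Z. \tag{3}
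$$

The zero state consists of $v$ closed idempotents, so its weight is exactly $1$.

## 4. The weights

**Lemma 2.** *Let $|s|=\sum_x s(x)$ and $S_i=\{x:s(x)\ge i\}$. Then*

$$
w(s)=(-1)^{|s|}\,q^{\varepsilon(s)}\,(1+O(q)),\qquad
\varepsilon(s)=\sum_{i=1}^m r(S_i)+\sum_{x\in E}\binom{s(x)}2 .
$$

*Proof.* First replace every box by the identity. Between consecutive crossings of $D$, number the parallel strands $1,\dots,m$, starting from the unshaded side. The diagram $T_k$ joins strands with equal numbers. It smooths those numbered $i\le k$ by $B$ and the others by $A$.

So the strands numbered $i$ form the ordinary Kauffman state with $B$-smoothings at $S_i$. In particular, *the $m$ strands of any box lie on different circles*. By (2), the total number of circles is

$$
d=mv+|s|-2\sum_i r(S_i).
$$

Now restore the boxes, following Armond's argument. By (1) and induction, $f_m$ is $1$ plus a linear combination of nonempty words in the $U_i$, in which a word of length $\ell$ has a coefficient of degree at most $-2\ell$. Expand every box in this way.

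Consider a term with $\ell\ge1$ letters in total, and insert its letters one at a time. The first merges two different circles, and each later one adds at most one circle. The term therefore has degree at most $-2\ell+2(d+\ell-2)=2d-4$. The term with no letters is $\delta^d$. Hence

$$
D_s=(-A^2)^d(1+O(q)).
$$

The lemma follows on multiplying by

$$
\Delta_m^{-v}\prod_x y_{s(x)}=(-A^2)^{-mv}A^{-2|s|}\,q^{\sum_x\binom{s(x)}2}(1+O(q)).\qquad ∎
$$

Suppose $s(x)\ge2$ for some $x$. Since $x$ is not a loop, each of $r(S_1)$, $r(S_2)$ and $\binom{s(x)}2$ is at least $1$. Thus

$$
w(s)\equiv0\quad\text{if $s$ takes a value}\ge2. \tag{4}
$$

The remaining states are indicator functions of subsets $S\subseteq E$, and we write their weights as $w(S)$. Lemma 2 and $w(\emptyset)=1$ give

$$
w(S)\equiv(-1)^{|S|}q^{r(S)}\quad\text{if } r(S)\ne1. \tag{5}
$$

The sets of rank one are the nonempty sets of parallel edges.

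**Lemma 3.** *If $S$ consists of $j\ge1$ parallel edges, then*

$$
w(S)\equiv(-1)^j\,q\,\frac{g_m\,(1+q^m)^{j-1}}{1+q}\equiv
\begin{cases}
(-1)^jq, & m\ge2,\\
(-1)^j\big(q+(j-2)q^2\big), & m=1.
\end{cases}
$$

*Proof.* Turn $T_k$ so that its shaded corners are on the left and right, and regard it as an element of $TL_{2m}$. With $F=f_m\otimes f_m$,

$$
T_1=FU_mF,\qquad T_2=FU_mU_{m-1}U_{m+1}U_mF\quad(m\ge2).
$$

The $v-2$ shaded faces not met by $S$ contribute $\Delta_m$ each. The rest of the diagram is the closure of $T_1^j$ around the annulus between the other two faces. If $t_j$ is its value, then $w(S)=w_j:=y_1^jt_j/\Delta_m^2$.

Closing $m-1$ strands of a box leaves a scalar multiple of a single strand. Closing the last strand shows that the scalar is $\Delta_m/\delta$. Hence $t_1=(\Delta_m/\delta)^2\delta$, and

$$
w_1=y_1/\delta=-q\,g_m/(1+q).
$$

Let $m\ge2$ and $u=u_m$. In $T_1^2=FU_mFU_mF$, expand the two middle boxes by (1) and its left–right reflection. The copies of $f_{m-1}$ commute with $U_m$ and are absorbed by the outer boxes. So

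$$
T_1^2=FU_m(1+uU_{m-1})(1+uU_{m+1})U_mF=(\delta+2u)\,T_1+u^2\,T_2 .
$$

For $j\ge2$, multiply by $T_1^{j-2}$ and take the closure. This gives

$$
w_j=y_1(\delta+2u)\,w_{j-1}+\frac{y_1^2u^2}{y_2}\,w(s'),
$$

where $s'$ is $2$ on one edge of $S$, is $1$ on $j-2$ others, and is $0$ elsewhere. Both $y_1^2u^2$ and $y_2$ have degree $-8$, so the last term is $O(q^3)$ by (4). For $m=1$ we have $u=u_1=0$ and $T_1^2=\delta T_1$, so the same recursion holds without the last term. Finally,

$$
y_1(\delta+2u)=-(1+q)g_m+2q\,g_{m-1}=-(1+q^m).
$$

Thus $w_j\equiv-(1+q^m)\,w_{j-1}$, and the lemma follows by induction. ∎

## 5. Proof of the theorem

Consider

$$
W=\sum_{S\subseteq E}(-1)^{|S|}q^{r(S)}.
$$

This is Whitney's expansion [W] of $q^v\chi_G(1/q)$, where $\chi_G$ is the chromatic polynomial.

The rank of $S$ depends only on which parallel classes it meets, and the signs of the nonempty subsets of a class sum to $-1$. So $W$ is unchanged when each class is replaced by a single edge. In a simple graph, the sets of rank at most $2$ are the empty set, the single edges, the pairs of edges and the triangles. Therefore

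$$
W\equiv1-eq+\Big(\binom e2-\tau\Big)q^2\equiv(1-q)^e-\tau q^2 .
$$

**Colors $n\ge3$.** By (4), (5) and Lemma 3, we have $Z\equiv W$ term by term. Also $g_{m+1}\equiv(1-q)^{-1}$. With $b=e-v+1$, this gives

$$
g_{m+1}^{\,v-1}Z\equiv(1-q)^b-\tau q^2\equiv1-bq+\Big(\binom b2-\tau\Big)q^2 .
$$

**Color $n=2$.** By Lemma 3, a class of $p$ parallel edges adds to $W$ the correction

$$
q^2\sum_{j=1}^p\binom pj(-1)^j(j-2)=
\begin{cases}q^2,&p=1,\\ 2q^2,&p\ge2.\end{cases}
$$

So $Z\equiv W+(e+\mu)q^2$. Since $g_2=(1-q^2)/(1-q)$,

$$
g_2^{\,v-1}Z\equiv(1-q)^b+(b+\mu-\tau)q^2\equiv1-bq+\Big(\binom{b+1}2+\mu-\tau\Big)q^2 .
$$

By (3), this proves the formulas for the three highest coefficients for every $n\ge2$.

**The lowest coefficients and the span.** Taking the mirror image replaces $A$ by $A^{-1}$ and exchanges the $A$-graph and the $B$-graph. This gives the three lowest coefficients.

Since $g_{m+1}^{v-1}Z=1+O(q)$, equation (3) and its mirror image show that the extreme degrees of $\langle D\rangle_m/\Delta_m$ are

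$$
m^2c+2m(v_A-1)\qquad\text{and}\qquad -m^2c-2m(v_B-1).
$$

Euler's formula gives $v_A+v_B=c+2$. Hence

$$
h-l=2m^2c+2mc=4\binom n2c .\qquad ∎
$$
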